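\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}

\title{One short proof for the classical and the skew\\ Newton-Puiseux theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the field of complex Puiseux series in $x$, and let $\sigma$ be the
substitution $x\mapsto\alpha x$, where $\alpha>0$. Paran and Vo showed that all
non-constant polynomials in $F[t,\sigma]$ split into linear factors. We prove
this from first principles in about a page, using a single recursion in the
commutative ring of complex polynomials. The argument involves no
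$\sigma$-derivations and no solutions of difference equations. It does not assume
the classical Newton-Puiseux theorem (the case $\alpha=1$), which comes out of
the same recursion.
\end{abstract}

\section{Introduction}

Given a field $F$ with an automorphism $\sigma$, let $F[t,\sigma]$ be the ring
of polynomials $\sum f_it^i$ over $F$, multiplied according to the rule
$ta=\sigma(a)t$. Following \citet{PV}, we call $F$ \textbf{algebraically closed
with respect to $\sigma$} when each element of positive degree in this ring is a
product of elements of degree one. Such fields were investigated by \citet{Sm}
and by \citet{Ar}. The oldest example with $\sigma\ne\mathrm{id}$, due to
\citet{Ore}, is $\overline{\mathbb{F}}_p$ with its Frobenius map. This note
concerns the following example in characteristic zero.

\begin{theorem}[{\citealp[Theorem 1.1]{PV}}]\label{main}
For every real number $\alpha>0$, the field $F=\bigcup_{N\ge1}\C((x^{1/N}))$ is
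algebraically closed with respect to the automorphism
$\sigma\colon\sum a_ex^e\mapsto\sum a_e\alpha^ex^e$.
\end{theorem}

For $\alpha=1$ this is the Newton-Puiseux theorem. Its standard short proof
translates $t$ to remove the second coefficient, rescales $t$, and applies
Hensel's lemma; see \citet[Lecture 12]{Ab} or \citet{No}. Paran and Vo carry out
all three steps in the skew ring. The translation takes them into rings
$F[t,\sigma,\delta]$ with a derivation, where they follow the polynomial through
several isomorphisms and analyze the orbits of an affine map. At the last step
they appeal to the classical theorem for $\alpha=1$.

For $\alpha\ne1$ a shorter argument is available in the theory of linear
$q$-difference equations. It goes back to \citet{Ad}; see \citet{MZ} and, for a
detailed account, \citet[\S1.4 and \S2.1]{Sa}. (Sauloy assumes $|q|>1$, but the
formal argument needs only that $q$ is not a root of unity.) One normalizes a
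slope and a non-resonant exponent by gauge transformations, constructs a power
series solution of the resulting equation, converts the solution into a right
factor, and transforms back. This method does not apply when $\alpha=1$. Thus
the simplest earlier route to all of Theorem~\ref{main} that we know of consists
of two separate proofs, Adams's and the classical one, each with its own
recursive construction.

We show that one of the two can be dropped. The observation is that the
translation is needed only when $\alpha=1$, where it causes no trouble. When
$\alpha\neq1$, the classical proof works with the translation left out, provided
that one splits off a single copy of a suitable root of the residue polynomial.
Of the $q$-difference argument, only the sentence choosing this root has to be
added to the classical proof. The series solution, the recursion producing it,
and its conversion into a factor all disappear, as do the derivations and
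auxiliary rings of Paran and Vo. The whole theorem then takes just a few lines
more than its special case $\alpha=1$.

What we contribute is this economy; the individual ingredients are known. The
translation and rescaling are those of the classical proof, and the suitable root
is the non-resonant exponent of Adams's method. Lemma~\ref{lift}, which we prove
directly, is a special case of the skew Hensel lemma of
\citet[Proposition 3.3]{PV}. The closest model for the way we use it is
\citet[\S2.1]{KW}, who split a linear factor off a differential operator by
applying a Hensel lemma to an extreme root, and who trace that lemma to
\citet{Pr}. Hensel lifting is also applied to $q$-difference operators, with $q$
an indeterminate, by \citet[\S2]{Ga}.

We record two multiplication formulas in \S\ref{prelim}, prove the lifting lemma
in \S\ref{lifting}, and deduce Theorem~\ref{main} in \S\ref{proof}.

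\section{Preliminaries}\label{prelim}

Let $F$, $\alpha$ and $\sigma$ be as in Theorem~\ref{main}. For $a\in F$, write
$\ord(a)$ for the least exponent of $x$ occurring in $a$, with $\ord(0)=\infty$.

Let $r\in\Q$ and put $s=x^{-r}t$. Then $sa=\sigma(a)s$ for all $a\in F$, and so
\begin{equation}\label{powers}
t^i=(x^rs)^i=\gamma_i\,x^{ri}s^i,\qquad\text{where }\gamma_i=\alpha^{ri(i-1)/2}.
\end{equation}
Hence $F[t,\sigma]=F[s,\sigma]$, and degrees in $s$ and in $t$ agree.

Next let $N\ge1$, and put $z=x^{1/N}$ and $q=\alpha^{1/N}$. By collecting powers
of $z$, we write the elements of the subring $\C[[z]][s,\sigma]$ as sums
$\sum_{n\ge0}z^nP_n(s)$, where the $P_n\in\C[s]$ have bounded degree. Every such
sum arises in this way. Since $s^kz^j=z^j(q^js)^k$, they multiply by the rule
\begin{equation}\label{product}
\Big(\sum_{i\ge0}z^iG_i(s)\Big)\Big(\sum_{j\ge0}z^jH_j(s)\Big)
=\sum_{n\ge0}z^n\sum_{j=0}^nG_{n-j}(q^js)\,H_j(s).
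\end{equation}

\section{A lifting lemma}\label{lifting}

We keep the notation $s,z,q$ of \S\ref{prelim}.

\begin{lemma}\label{lift}
Let $p=\sum_{n\ge0}z^nP_n(s)\in\C[[z]][s,\sigma]$ be monic of degree $d$.
Suppose that $P_0=G_0H_0$ in $\C[s]$, where $H_0=(s-c)^m$ with $0<m<d$, and that
\begin{equation}\label{condition}
G_0(q^nc)\ne0\qquad\text{for all }n\ge1.
\end{equation}
Then $p=gh$ for some $g,h\in\C[[z]][s,\sigma]$ of degrees $d-m$ and $m$.
\end{lemma}

Nothing is required of $G_0(c)$. For example, $G_0=H_0=s-1$ satisfies
\eqref{condition} whenever $\alpha\ne1$. This is why a repeated root is an
obstacle only in the commutative case.

\begin{proof}
We look for $g=\sum z^nG_n(s)$ and $h=\sum z^nH_n(s)$ with $\deg G_n<d-m$ and
$\deg H_n<m$ for $n\ge1$. By \eqref{product}, we need for each $n\ge1$ that
\[
G_n(s)H_0(s)+G_0(q^ns)H_n(s)=E_n(s),\quad\text{where }
E_n(s)=P_n(s)-\sum_{0<j<n}G_{n-j}(q^js)H_j(s).
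\]
Suppose that the terms of index less than $n$ have been found. Since $p$ is
monic, $\deg P_n<d$, and hence $\deg E_n<d$. By \eqref{condition}, $G_0(q^ns)$
is invertible modulo $H_0=(s-c)^m$. So there is $H_n$ of degree less than $m$
such that $H_0$ divides $E_n(s)-G_0(q^ns)H_n(s)$. This difference has degree
less than $d$, so the quotient has degree less than $d-m$. Take it as $G_n$.
\end{proof}

\section{Proof of the classical and skew theorems}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By induction on the degree, it is enough to write a monic polynomial
$f=t^d+\sum_{i<d}f_it^i$ with $d\ge2$ as a product of two polynomials of smaller
degree. If $\alpha=1$, the ring is commutative, and after substituting
$t-f_{d-1}/d$ for $t$ we have $f_{d-1}=0$. If $\alpha\ne1$, we leave $f$ as it
is. In either case we may assume that $f\ne t^d$.

Put $r=\min_{i<d}\ord(f_i)/(d-i)\in\Q$ and $s=x^{-r}t$. It suffices to factor
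$p=\gamma_d^{-1}x^{-rd}f$, which by \eqref{powers} equals
\[
s^d+\sum_{i<d}\frac{\gamma_i}{\gamma_d}\,x^{-r(d-i)}f_i\,s^i.
\]
By the choice of $r$, the coefficients in this sum have non-negative order, and
at least one has order $0$. Hence $p\in\C[[z]][s,\sigma]$ for some $z=x^{1/N}$,
and in the expansion $p=\sum z^nP_n(s)$ the polynomial $P_0$ is monic of degree
$d$ and different from $s^d$. So $P_0$ has a root $c\neq0$. Put
$q=\alpha^{1/N}$, and choose a factor $H_0$ of $P_0$, with cofactor $G_0$, as
follows.
\begin{itemize}
\item If $\alpha\ne1$, the numbers $c,qc,q^2c,\dots$ are distinct. Replace $c$
by the last of them that is a root of $P_0$, and take $H_0=s-c$. For $n\ge1$,
the number $q^nc$ is not a root of $P_0$, hence not a root of $G_0$.
\item If $\alpha=1$, take for $H_0$ the highest power of $s-c$ dividing $P_0$,
so that $G_0(q^nc)=G_0(c)\ne0$. Here $H_0\ne P_0$, because the coefficient of
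$s^{d-1}$ in $P_0$ is $0$ rather than $-dc$.
\end{itemize}
In both cases $0<\deg H_0<d$ and \eqref{condition} holds, so Lemma~\ref{lift}
factors $p$.
\end{proof}

We end with two remarks, on which the proof does not depend. Both use the
standard fact that the remainder of $\sum f_it^i$ modulo the left ideal generated
by $t-a$ is $\sum f_i\,a\,\sigma(a)\cdots\sigma^{i-1}(a)$; see \citet{LL}.

\begin{remark}
Replace $\C$ by any algebraically closed field $K$, and $e\mapsto\alpha^e$ by
any homomorphism $\chi\colon\Q\to K^\times$. With $q=\chi(1/N)$, the proof is
unchanged if $\chi$ is injective, or if $\chi$ is trivial and $K$ has
characteristic $0$. (For $K=\C$ and $|q|=1$, compare
\citealp[Theorem 2.15]{DV}.)

In characteristic $0$ the theorem fails for every other $\chi$, which extends the
counterexample of \citet[Remark 4.11]{PV}. Indeed, the image of such a $\chi$ is
a non-trivial torsion group, so there is $e>0$ for which $\chi(e)$ has finite
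order $k\ge2$. If $t-a$ were a right factor of $t^k-(1+x^e)$, then
$a\,\sigma(a)\cdots\sigma^{k-1}(a)=1+x^e$. Thus $\ord(a)=0$, and the constant
term $a_0$ of $a$ satisfies $a_0^k=1$. The formal logarithm $b=\log(a/a_0)$ would
then satisfy
\[
b+\sigma(b)+\dots+\sigma^{k-1}(b)=\log(1+x^e).
\]
But the coefficient of $x^e$ is $0$ on the left and $1$ on the right.
\end{remark}

\begin{remark}
\citet[Remark 4.12]{PV} answer a question of Aryapoor by combining
Theorem~\ref{main} with the fact that $t-1$ is the only monic linear right factor
of $(t-1)^2$. This fact also has a quick proof. A right factor $t-a$ satisfies
$\sigma(a)a-2a+1=0$. If $a\ne1$, write $a=1+1/w$. The equation becomes
$\sigma(w)-w=1$, which is impossible because $\sigma$ preserves the coefficient
of $x^0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Abhyankar(1990)]{Ab}
Abhyankar, S.S., 1990. Algebraic Geometry for Scientists and Engineers.
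Mathematical Surveys and Monographs 35, American Mathematical Society.

\bibitem[Adams(1929)]{Ad}
Adams, C.R., 1929. On the linear ordinary $q$-difference equation.
Annals of Mathematics 30, 195--205.

\bibitem[Aryapoor(2022)]{Ar}
Aryapoor, M., 2022. Algebraically closed $\sigma$-fields. arXiv:2206.06042.

\bibitem[Di~Vizio(2009)]{DV}
Di Vizio, L., 2009. Local analytic classification of $q$-difference equations
with $|q|=1$. Journal of Noncommutative Geometry 3, 125--149.
Numbering as in arXiv:0802.4223.

\bibitem[Garoufalidis(2011)]{Ga}
Garoufalidis, S., 2011. The degree of a $q$-holonomic sequence is a quadratic
quasi-polynomial. arXiv:1005.4580.

\bibitem[Kamgarpour and Weatherhog(2017)]{KW}
Kamgarpour, M., Weatherhog, S., 2017. Jordan decomposition for formal
$G$-connections. arXiv:1702.03608.

\bibitem[Lam and Leroy(1988)]{LL}
Lam, T.Y., Leroy, A., 1988. Vandermonde and Wronskian matrices over division
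rings. Journal of Algebra 119, 308--336.

\bibitem[Marotte and Zhang(2000)]{MZ}
Marotte, F., Zhang, C., 2000. Multisommabilit\'e des s\'eries enti\`eres
solutions formelles d'une \'equation aux $q$-diff\'erences lin\'eaire
analytique. Annales de l'Institut Fourier 50, 1859--1890.

\bibitem[Nowak(2000)]{No}
Nowak, K.J., 2000. Some elementary proofs of Puiseux's theorems.
Universitatis Iagellonicae Acta Mathematica 38, 279--282.

\bibitem[Ore(1933)]{Ore}
Ore, O., 1933. On a special class of polynomials.
Transactions of the American Mathematical Society 35, 559--584.

\bibitem[Paran and Vo(2023)]{PV}
Paran, E., Vo, T.N., 2023. A skew Newton-Puiseux Theorem. arXiv:2311.17544.

\bibitem[Praagman(1983)]{Pr}
Praagman, C., 1983. The formal classification of linear difference operators.
Indagationes Mathematicae 45, 249--261.

\bibitem[Sauloy(2008)]{Sa}
Sauloy, J., 2008. \'Equations aux $q$-diff\'erences lin\'eaires: factorisation,
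r\'esolution et th\'eor\`emes d'indices. arXiv:0812.1983.

\bibitem[Smith(1977)]{Sm}
Smith, K., 1977. Algebraically closed noncommutative polynomial rings.
Communications in Algebra 5, 331--346.

\end{thebibliography}

\end{document}
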